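\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Exact Adaptive Rates for Total Variation Image Denoising}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider least squares image denoising with an $\ell_1$-penalty on the mixed second differences. For an image with $n$ pixels and $s$ jumps on a regular grid, the best known bound on the mean squared error is $s^{3/2}/n$, up to logarithms. We prove an oracle inequality for arbitrary jump sets and tuning parameters, together with lower bounds. They determine the worst-case risk, up to absolute constants, as a function of $n$, $s$, the distance between jumps and the tuning parameter.

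On a regular grid the best rate is $s\log(en/s)\log^{3/2}(e\min\{s,n/s\})/n$. If the jumps are equally well separated but not aligned, no tuning gives a rate linear in $s$. The best rate is then $s^{5/4}\log(en/s^{5/2})/n$ for $s\le n^{2/5}$ and $(s/n)^{5/6}$ for larger $s$. For tensors of any dimension we determine the worst-case risk up to logarithmic factors.
\end{abstract}

\section{Introduction}

Total variation penalties are popular in image denoising because they produce piecewise constant reconstructions \citep{rof}. If the true image has few constant pieces, one hopes that the estimator is nearly as accurate as if the pieces were known. We determine to what extent this holds for the Vitali variation
\[
\TV(f)=\sum_{j,k}|f(j+1,k+1)-f(j+1,k)-f(j,k+1)+f(j,k)| .
\]
The nonzero terms of the sum are called jumps. The indicator of a rectangle has four jumps, one at each corner.

\subsection{Review of the literature}

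In one dimension, total variation denoising estimates a signal with $s$ evenly spread jumps at the rate $s/n$, up to logarithms \citep{dhl,glcs}. In two dimensions there are two main lines of work.
\begin{itemize}
\item The first penalizes differences of neighboring pixels \citep{hr}. Its rate on rectangular images is far from parametric: \citet{cg} obtain $n^{-3/4}$, and \citet{zhang} shows that the worst-case rate for $k$ rectangles of bounded aspect ratio is $(k/n)^{3/4}$, up to logarithms.
\item The second penalizes mixed differences and goes back to \citet{mvdg}. For a constrained version, \citet{fgs} prove the slow rate $n^{-2/3}$ and, for a single jump, the rate $1/n$, both up to logarithms. The work closest to ours is \citet{ovg}. Their main theorem is an oracle inequality for jump sets that admit a rectangular tessellation. It gives $s^{3/2}\log^2(n)/n$ when the jumps are evenly spread, for instance on a regular grid. \citet{ovg2} extend the method to higher-order differences and to $d$-dimensional tensors. For first differences and a regular grid they obtain $s^{2-1/d}\log(n)\log(n/s)/n$.
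\end{itemize}
To our knowledge, it has remained open whether the excess over $s/n$ belongs to the estimator or to the proof.

\subsection{Contributions}

\begin{itemize}
\item Theorem \ref{main} is an oracle inequality with no condition on the jump set or on the tuning parameter. Up to constants, it improves the main theorem of \citet{ovg} wherever that theorem applies.
\item Theorem \ref{exact} gives the exact order of the worst-case risk, including all logarithms, for every tuning parameter. It covers regular grids, and images with $s$ jumps at mutual distance at least $\delta$. The case $\delta=1$, in which nothing is assumed about the locations, is included.
\item In particular, the excess factor $s^{1/2}$ disappears on a regular grid. For evenly spread jumps in general position it can be reduced to $s^{1/4}$, and for $s\le n^{2/5}$ no further. So the natural analogue of the one-dimensional result is false.
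\item Theorem \ref{tensor} gives the corresponding results for tensors, up to logarithms.
\end{itemize}

\subsection{Technical tools}

\begin{itemize}
\item Following \citet{oh}, we express the worst-case risk as the mean squared distance from the noise to a subdifferential.
\item \citet{dhl} and \citet{ovg} project out the active atoms and overrule the remaining noise by a union bound. We instead project the noise onto a convex set on which its sums over rectangles are small. The tool for this, Lemma \ref{noise}, resembles the partial coloring lemma of \citet{lm}. Lemma \ref{box} is a discrete form of the chaining estimate for small balls of the Brownian sheet \citep{bass}.
\item We build an interpolating matrix as an average of products, as in \citet{ovg}. Its profile near a jump is now tuned separately for every scale and every strip of the image.
\item The lower bounds rest on the observation that blurring an edge does not change the total variation. The exact logarithms come from Riesz products, the device used by \citet{tem} for the small ball inequality of \citet{tal94}.
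\end{itemize}

\subsection{Organization of the paper}

Sections \ref{s.not} and \ref{s.pre} introduce the notation and the estimator. Section \ref{s.taste} previews the results. Section \ref{s.or} collects general tools and Section \ref{s.ad} proves the oracle inequality. Section \ref{s.ex} gives the exact rates, Section \ref{s.ten} treats tensors and Section \ref{s.con} concludes. The lemmas are proved in the appendices.

\section{Notation and definitions}\label{s.not}

We use notation for $d\ge2$ dimensions, since most lemmas are needed again for tensors. Images correspond to $d=2$. The constants $C$, $c_0$ and those implied by $\lesssim$ and $\asymp$ depend on $d$ only. We put $\ell(x):=1+\log_+x$.

\subsection{Matrix notation}

Intervals $[x:y]$ and $(x,y]$ are sets of integers, and $[y]:=[1:y]$. An image is a real function on the $n=\prod_i n_i$ \emph{pixels} $\prod_i[n_i]$. A \emph{box} is a product of intervals, and $z(Q)$ is the sum of $z$ over $Q$. The Euclidean norm is $\|\cdot\|$. A \emph{dyadic} number is one of $1,2,4,\dots$

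\subsection{Total variation}

The elements of $\cN:=\prod_i[n_i-1]$ are called \emph{nodes}. Let $D_i$ be the forward difference in coordinate $i$. Then $\Delta:=D_1\cdots D_d$ maps images to functions on $\cN$, and $\TV(f):=\|\Delta f\|_1$.

For $x\in\cN$ let $\psi^x$ be the indicator of $\prod_i(x_i,n_i]$. Then $\Delta\psi^x$ is the unit vector at $x$. Let $\cH$ be the range of $\Delta^T$. The projection $\tilde f$ of $f$ onto $\cH$ is the matrix of interaction terms; for $d=2$ it is obtained by centering all rows and columns. Every $z\in\cH$ satisfies
\begin{equation}\label{Z}
z=\Delta^TZ,\qquad\text{where } Z(x):=\ip{z}{\psi^x}.
\end{equation}

\subsection{Active set}

An active set is a set $S=\{t_1,\dots,t_s\}\subseteq\cN$, with $t_m=(t_{1,m},\dots,t_{d,m})$. A sign configuration is a vector $q\in\{-1,1\}^S$. The set of \emph{interpolating matrices} is
\[
\cW(S,q):=\{w\in[-1,1]^{\cN}: w=q\text{ on }S\}.
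\]

\begin{definition}[Cells]
Cells for $S$ are pairwise disjoint sets
\[
R_m=\{x\in\mathbb Z^d:|x_i-t_{i,m}|<a_{i,m}\text{ for all }i\}\subseteq\cN,\qquad m\in[s],
\]
where the $a_{i,m}$ are positive integers.
\end{definition}

Cells always exist, since one may take $a_{i,m}=1$. They need not cover $\cN$.

\section{Preliminaries}\label{s.pre}

\subsection{The estimator}

We observe $Y=f^0+\epsilon$, where $\epsilon$ has independent $N(0,\sigma^2)$ entries. In two dimensions, estimating $f^0-\tilde f^0$ is a one-dimensional problem. As in \citet{ovg}, we therefore study the estimator of the interaction terms,
\[
\hat f:=\arg\min_f\big\{\|\tilde Y-f\|^2/n+2\lambda\TV(f)\big\},\qquad\lambda>0 .
\]
We write $\Lambda:=n\lambda/\sigma$ and $\xi:=\tilde\epsilon/\sigma$. The vector $\xi$ is standard Gaussian on $\cH$.

\subsection{Classes of images}

Let $n_1=\dots=n_d=N$ and let $\delta$ be a positive integer. The jumps of $f^0$ are the nodes where $\Delta f^0\ne0$.

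\begin{definition}[Separated jumps and regular grids]
The class $\cF(s,\delta)$ consists of the images with at most $s$ jumps, all in $[\delta:N-\delta]^d$ and at mutual $\ell_\infty$-distance at least $\delta$. For $N=(M+1)\delta$ and $s=M^d$, the class $\cG(s)$ consists of the images with all jumps in $\{\delta,2\delta,\dots,M\delta\}^d$.
\end{definition}

The heights of the jumps are not restricted. For a class $\cF$ we put
\[
\cR(\cF,\Lambda):=\sup_{f^0\in\cF}\E\|\hat f-\tilde f^0\|^2/\sigma^2 ,
\]
so that the worst-case mean squared error is $\sigma^2\cR/n$.

\section{A taste of the main result}\label{s.taste}

\begin{theorem}[Exact rates: two special cases]\label{taste}
Let $d=2$ and let $c_0>0$ be a small enough absolute constant.
\begin{enumerate}
\item[(i)] Let $N=(M+1)\delta$, $M\ge9$, $s=M^2$ and $K=\ell(\min\{s,n/s\})$. Then
\[
\inf_\Lambda\frac{\cR(\cG(s),\Lambda)}n\asymp\frac{s\,\ell(n/s)K^{3/2}}n,
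\]
and this order is attained at $\lambda=\sigma K^{3/4}/\sqrt{ns}$.
\item[(ii)] Let $16\le s\le c_0^2n$ and $\delta=\lfloor c_0\sqrt{n/s}\rfloor$. Then
\[
\inf_\Lambda\frac{\cR(\cF(s,\delta),\Lambda)}n\asymp
\begin{cases}s^{5/4}\,\ell(n/s^{5/2})/n,& s\le n^{2/5},\\ (s/n)^{5/6},& s>n^{2/5},\end{cases}
\]
and this order is attained at $\lambda=\sigma/\sqrt{ns}$.
\end{enumerate}
\end{theorem}

The lower bound in (ii) comes from images close to a sum of indicators of disjoint squares, in that they have the same jump locations and signs. Informally, the mechanism is as follows. An edge of length $\delta$ can be blurred without changing the total variation. Once it is blurred, the estimator can fit noise along the whole strip through the edge, at no charge from the penalty. This wastes about $\sqrt{N/\delta}\asymp s^{1/4}$ degrees of freedom per edge. On a regular grid many edges share one strip, and the loss is only logarithmic.

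\section{Oracle inequalities}\label{s.or}

\subsection{Reduction to a distance}

Define
\[
\cD=\cD(S,q,\Lambda):=\E\min_{w\in\cW(S,q)}\|\xi-\Lambda\Delta^Tw\|^2 .
\]
Part (a) of the next lemma is the usual basic inequality. Part (b) is due to \citet{oh}.

\begin{lemma}[Risk and distance]\label{basic}
(a) If $q\,\Delta g\ge0$ on $S$, then for every $w\in\cW(S,q)$,
\[
\|\hat f-\tilde f^0\|^2\le\|g-\tilde f^0\|^2+4n\lambda\|(\Delta g)_{-S}\|_1+\sigma^2\|\xi-\Lambda\Delta^Tw\|^2 ,
\]
where the subscript $-S$ denotes restriction to $\cN\setminus S$.

(b) The supremum of $\E\|\hat f-\tilde f^0\|^2/\sigma^2$ over all $f^0$ with jump set $S$ and signs $q$ equals $\cD(S,q,\Lambda)$.
\end{lemma}
\begin{proof}See Appendix \ref{p.basic}.\end{proof}

\subsection{Controlling sums of the noise}

\begin{definition}[Cost]
A requirement on $z\in\cH$ has \emph{cost at most $c$} if it is implied by finitely many inequalities $|z(Q)|\le\tau_Q$, with nonempty pixel sets $Q$ and thresholds $\tau_Q\ge0$ such that
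\[
\sum_Q\exp\big(-\tau_Q^2/(2|Q|)\big)\le c .
\]
\end{definition}

When several requirements are imposed together, the cost is at most the sum of their costs.

\begin{lemma}[Meeting a requirement]\label{noise}
If a requirement has cost at most $c$, there is a random $z=z(\xi)\in\cH$ that satisfies it and has $\E\|\xi-z\|^2\le4c$. Moreover, for $u>0$, $\|\xi-z\|\le2\sqrt c+\sqrt{2u}$ with probability at least $1-e^{-u}$.
\end{lemma}
\begin{proof}See Appendix \ref{p.noise}.\end{proof}

\begin{lemma}[Cost of a box]\label{box}
Let a box be cut by coordinate hyperplanes into at most $p_1\times\dots\times p_d$ blocks of at most $\alpha$ pixels each. Put $A=\alpha\prod_ip_i$ and let $p_*$ be the second largest of $p_1,\dots,p_d$. Require $|z(Q)|\le\rho$ for all boxes $Q$ that are unions of blocks. For every $\rho\ge0$ the cost is at most $\prod_ip_i$. For $\rho>0$ it is also at most
\[
C\frac A{\rho^2}K^{3d-3},\qquad K=\ell\big(\min\{p_*,\,A/\rho^2,\,\rho^2/\alpha\}\big).
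\]
\end{lemma}
\begin{proof}See Appendix \ref{p.box}.\end{proof}

\section{Adaptive rates for image denoising}\label{s.ad}

\subsection{Main result}

Let $d=2$. Fix $S$ and cells for $S$. For $i\in\{1,2\}$ let $i'$ be the other index.

\begin{definition}[Strips]
A strip $J$ is given by a coordinate $i$, a dyadic width $r_J$ and an interval $[jr_J:(j+1)r_J-1]$, $j\ge0$. We write $m\in J$ if $t_{i,m}$ lies in this interval and $a_{i,m}\ge r_J$. Only strips with at least one member are considered. Put
\[
k_J:=\#\{m\in J\},\qquad
\theta_J:=\sum_{m\in J}\frac{n_{i'}}{a_{i',m}},\qquad
K_J:=\ell\Big(\min\Big\{k_J,\frac{k_Jr_J}{\sqrt{\theta_J}}\Big\}\Big),
\]
and $c_J:=\min\{k_Jr_J,\ \sqrt{\theta_J}\,K_J^{3/2}\}$.
\end{definition}

The cell of every $m\in J$ spans the whole interval of $J$ in coordinate $i$. These cells therefore have disjoint ranges in coordinate $i'$, and $\sum_{m\in J}a_{i',m}\le n_{i'}$. With the Cauchy--Schwarz inequality this gives
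\begin{equation}\label{cJ}
k_J\le n_{i'},\qquad \theta_J\ge k_J^2,\qquad k_J\le c_J\lesssim\theta_J .
\end{equation}
Finally, let
\[
\Phi(\Lambda):=\min\Big\{n,\ \frac n{\Lambda^2}\,\ell\big(\min\{\Lambda^2,n/\Lambda^2\}\big)^3\Big\}.
\]

\begin{theorem}[Oracle inequality for arbitrary active sets]\label{main}
Let $d=2$. For any $S$, any cells for $S$ and any $\lambda>0$ put
\[
B:=\Lambda^2\sum_{m=1}^s\frac1{a_{1,m}a_{2,m}}+\Phi(\Lambda)+\sum_Jc_J .
\]
Then $\cD(S,q,\Lambda)\lesssim B$ for all $q$. For $u>0$, with probability at least $1-e^{-u}$, every image $g$ satisfies
\[
\|\hat f-\tilde f^0\|^2/n\le\|g-\tilde f^0\|^2/n+4\lambda\|(\Delta g)_{-S}\|_1+\frac{\sigma^2}n\big(C\sqrt B+\sqrt{2u}\big)^2 .
\]
\end{theorem}

The three terms of $B$ account for shrinkage of the jumps, for the noise that the penalty fails to overrule, and for blurring of the edges.

\begin{remark}[Comparison with \citet{ovg}]
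Given a rectangular tessellation in their sense, let $a_{i,m}$ be the smaller distance from $t_m$ to a side of its rectangle in coordinate $i$. Let $d_{i,\max}$ be the largest distance in coordinate $i$ from any jump to a side of its rectangle. Put $\vartheta=d_{1,\max}/n_1+d_{2,\max}/n_2$ and $E=\sum_m(a_{1,m}a_{2,m})^{-1}$. Their theorem requires $\Lambda^2\gtrsim\vartheta n\log n$, and has a term of order $\Lambda^2E\log n$ in place of $B$.

Under that requirement, \eqref{cJ} gives
\[
s\le\sum_Jc_J\lesssim\log n\sum_m\Big(\frac{n_1}{a_{1,m}}+\frac{n_2}{a_{2,m}}\Big)\le\vartheta nE\log n\lesssim\Lambda^2E .
\]
Also $\Phi(\Lambda)\lesssim\vartheta^{-2}\lesssim s$, because the rectangles cover the image. Hence $B\lesssim\Lambda^2E$, which gains a factor $\log n$. The polynomial gain comes from the smaller tuning parameters that are now allowed. Their constants are explicit, whereas we do not track ours.
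\end{remark}

\subsection{Interpolating matrix}

The next lemma holds in every dimension. It turns a noise matrix whose partial sums \eqref{Z} vary slowly near $S$ into an interpolating matrix.

\begin{lemma}[Interpolation]\label{interp}
Let $\beta_{m,i,r}\ge0$ be given for $m\in[s]$, $i\in[d]$ and dyadic $r\le a_{i,m}$. Suppose that the requirement
\begin{align}
|Z(x)|&\le\Lambda/(2d+1)&&(x\in\cN),\label{R1}\\
|Z(x)-Z(t_m)|&\le\sum_{i=1}^d\ \sum_{r\le|x_i-t_{i,m}|}\beta_{m,i,r}&&(m\in[s],\ x\in R_m)\label{R2}
\end{align}
has cost at most $c$. Put
\[
\mathcal E:=\sum_{m=1}^s\frac1{\prod_ia_{i,m}}\Big(\Lambda^2+\sum_{i,r}\frac{a_{i,m}}r\beta_{m,i,r}^2\Big).
\]
Then $\cD(S,q,\Lambda)\lesssim c+\mathcal E$ for all $q$. With probability at least $1-e^{-u}$,
\[
\max_q\min_{w\in\cW(S,q)}\|\xi-\Lambda\Delta^Tw\|\le C\sqrt{c+\mathcal E}+\sqrt{2u}.
\]
\end{lemma}
\begin{proof}See Appendix \ref{p.interp}.\end{proof}

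\subsection{Dealing with the noise in a strip}

Let $d=2$ and let $J$ be a strip in coordinate $i$. An \emph{arm} of $J$ is a box whose side in coordinate $i'$ is $(t_{i',m},n_{i'}]$ for some $m\in J$, and whose side in coordinate $i$ is $(y,y']$ with $y,y'$ within distance $2r_J$ of the interval of $J$.

\begin{lemma}[Cost of a strip]\label{strip}
There is $\rho_J\ge0$ with $\rho_J^2\theta_J/(r_Jn_{i'})\le c_J$ such that requiring $|z(Q)|\le\rho_J$ for all arms $Q$ of $J$ has cost at most $Cc_J$.
\end{lemma}
\begin{proof}See Appendix \ref{p.strip}.\end{proof}

\subsection{Proof of Theorem \ref{main}}

We impose three requirements on $z$.
\begin{itemize}
\item Every box $Q$ has $|z(Q)|\le\Lambda/5$. This gives \eqref{R1}, and costs at most $C\Phi(\Lambda)$ by Lemma \ref{box}.
\item The requirement of Lemma \ref{strip} holds for every strip. This costs at most $C\sum_Jc_J$.
\item For all $m$ and dyadic $r_1\le a_{1,m}$, $r_2\le a_{2,m}$, every box $Q\subseteq\prod_i(t_{i,m}-2r_i,t_{i,m}+2r_i]$ has
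\[
|z(Q)|\le\rho:=\sqrt{r_1a_{2,m}}+\sqrt{r_2a_{1,m}} .
\]
In Lemma \ref{box} we have $A/\rho^2\le4\sqrt{r_1r_2/(a_{1,m}a_{2,m})}\le4$. Summing over $r_1$, $r_2$ and $m$, the cost is at most $Cs\le C\sum_Jc_J$.
\end{itemize}
Put $\beta_{m,i,r}:=\rho_J+\sqrt{ra_{i',m}}$, where $J$ is the strip of width $r$ in coordinate $i$ with $m\in J$. Let $t=t_m$ and $x\in R_m$. If $x_i\ne t_{i,m}$ for both $i$, let $r_i$ be dyadic with $r_i\le|x_i-t_{i,m}|<2r_i$. Writing $t=(t',t'')$, we have
\begin{align*}
Z(x)-Z(t)={}&[Z(x_1,t'')-Z(t)]+[Z(t',x_2)-Z(t)]\\
&+[Z(x)-Z(x_1,t'')-Z(t',x_2)+Z(t)].
\end{align*}
Up to sign, the first two brackets are sums of $z$ over arms of the strips of widths $r_1$ and $r_2$. The third is the sum over the box with corners $t$ and $x$. Hence $|Z(x)-Z(t)|\le\beta_{m,1,r_1}+\beta_{m,2,r_2}$. If $x_i=t_{i,m}$ for some $i$, the $i$th and third brackets vanish. So \eqref{R2} holds in all cases.

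By Lemma \ref{strip} and \eqref{cJ}, each strip contributes to $\mathcal E$ at most
\[
\sum_{m\in J}\frac{2\rho_J^2+2r_Ja_{i',m}}{r_Ja_{i',m}}=\frac{2\rho_J^2\theta_J}{r_Jn_{i'}}+2k_J\le4c_J .
\]
Thus $c+\mathcal E\lesssim B$. Lemmas \ref{interp} and \ref{basic}(a) finish the proof. \qed

\section{Exact rates for image denoising}\label{s.ex}

\subsection{Main result}

For $n=N^2$ define
\[
A(s,\delta):=\begin{cases}s\sqrt{N/\delta}\ \ell(N\delta/s^2),& s^2\le N\delta,\\ (s^2n/\delta)^{1/3},& s^2>N\delta.\end{cases}
\]

\begin{theorem}[Exact order of the worst-case risk]\label{exact}
Let $d=2$. There is $c_0>0$ such that the following holds for all $\Lambda>0$.
\begin{enumerate}
\item[(i)] If $N=(M+1)\delta$, $M\ge9$ and $s=M^2$, then
\[
\cR(\cG(s),\Lambda)\asymp\frac{\Lambda^2s}{\delta^2}+\Phi(\Lambda)+s\,\ell(\delta)\,\ell(\min\{M,\delta\})^{3/2}.
\]
\item[(ii)] If $\delta\le c_0N$ and $16\le s\le n/\delta^2$, then
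\[
\cR(\cF(s,\delta),\Lambda)\asymp\frac{\Lambda^2s}{\delta^2}+\Phi(\Lambda)+A(s,\delta).
\]
\end{enumerate}
The upper bounds do not need $M\ge9$, $s\ge16$ or $\delta\le c_0N$.
\end{theorem}

The condition $s\le n/\delta^2$ is no restriction, since there is no room for more jumps. Only the first two terms depend on the tuning.

\begin{corollary}[Optimal tuning]\label{tuning}
In Theorem \ref{exact} put $v=N\delta/\sqrt s$ and $K=\ell(\min\{v,n/v\})$. The infimum over $\Lambda$ of $\Lambda^2s/\delta^2+\Phi(\Lambda)$ is of order $(n/v)K^{3/2}$, and this order is attained at $\Lambda^2\asymp vK^{3/2}$. In particular, without any separation,
\[
\inf_\Lambda\cR(\cF(s,1),\Lambda)/n\asymp\sqrt{s/n}\ \ell(n/s)^{3/2}\qquad(16\le s\le n,\ N\ge1/c_0).
\]
\end{corollary}
\begin{proof}
We have $1\le v\le n$. At $\Lambda^2=vK^{3/2}$ both terms are of order $(n/v)K^{3/2}$. The first term increases with $\Lambda$, and $\Phi(\Lambda')\lesssim\Phi(\Lambda)$ for $\Lambda'\ge\Lambda$. For $\delta=1$ note that $A(s,1)\lesssim\sqrt{ns}$.
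\end{proof}

Theorem \ref{taste}(i) follows, since there $v\asymp n/s$. In Theorem \ref{taste}(ii), the choice $\Lambda^2=n/s$ makes the first two terms $O(s\,\ell(\min\{s,n/s\})^3)$. This is dominated by $A(s,\delta)$, which has the stated order.

\begin{remark}[Data-driven tuning]
These rates can be reached without knowing $s$ or $\delta$, by a standard splitting argument. Let $\epsilon'$ be a simulated independent copy of $\epsilon$. Then $Y^\pm=Y\pm\epsilon'$ are independent. Compute the estimators $\hat f_\Lambda$ from $Y^+$ for all dyadic $\Lambda^2\le n$, and let $\check f$ be the one closest to $Y^-$. Expanding squares gives $\|\check f-\tilde f^0\|\le\min_\Lambda\|\hat f_\Lambda-\tilde f^0\|+2\zeta$. Here $\zeta$ is the largest absolute inner product of $\epsilon-\epsilon'$ with a normalized nonzero difference of two candidates. So $\E\zeta^2\lesssim\sigma^2\log\log n$. This is negligible, since the last terms in Theorem \ref{exact} are at least of order $\log n$.
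\end{remark}

\subsection{Test images}

The lower bounds are proved by exhibiting directions along which the penalty is weak. Let
\[
T(F):=\max_{w\in\cW(S,q)}\ip w{\Delta F}=\sum_{x\in S}q_x(\Delta F)_x+\|(\Delta F)_{-S}\|_1 .
\]
The function $T$ is sublinear and $T\le\TV$. By the Cauchy--Schwarz inequality, every random image $F$ satisfies
\begin{equation}\label{test}
\sqrt{\cD\,\E\|F\|^2}\ \ge\ \E\ip\xi F-\Lambda\,\E\,T(F).
\end{equation}
A \emph{cube} is a box $x+(0,\delta]^d$. Its indicator has jumps $\pm1$ at its $2^d$ corners, with $+1$ at the lower corner $x$. We say that $(S,q)$ \emph{contains} the cube if $S$ contains these corners and $q$ gives them these signs.

\begin{lemma}[Riesz product]\label{riesz}
Let $X=\prod_iX_i\subseteq\cN$, where $X_i$ is an arithmetic progression of step $L_i$, $|X_i|$ is a power of $4$ and $\max X_i+L_i\le n_i$. Put $\alpha=\prod_iL_i$. A shape is a tuple $(4^{j_1},\dots,4^{j_d})$ with $4\le4^{j_i}\le|X_i|$, and its volume is the product of its entries. Suppose $K$ different shapes of volume $V$ are given, where $K=1$ or $d=2$. Then there is a random $\Psi\ge0$ on $X$ with $\sum_X\Psi=|X|$ such that $F:=\sum_{x\in X}(\Psi(x)-1)\psi^x$ vanishes outside $\prod_i(\min X_i,\max X_i+L_i]$ and
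\[
\E\ip\xi F=\gamma_dK|X|\sqrt{\alpha V},\qquad\E\|F\|^2\le2K\alpha|X|V^2,
\]
where $\gamma_d=8^{-d}\sqrt{2/\pi}$.
\end{lemma}
\begin{proof}See Appendix \ref{p.riesz}.\end{proof}

\begin{lemma}[Shrinkage and noise]\label{easy}
Let all $n_i=N\ge5$ and $S\ne\emptyset$.
\begin{enumerate}
\item[(a)] $\cD\ge|S|$.
\item[(b)] If $(S,q)$ contains $m_0$ disjoint cubes, then $\cD\ge\Lambda^2m_0/\delta^d$.
\item[(c)] $\cD\gtrsim\min\{n,n/\Lambda^2\}$. If $d=2$, then $\cD\gtrsim\Phi(\Lambda)$.
\end{enumerate}
\end{lemma}
\begin{proof}See Appendix \ref{p.easy}.\end{proof}

Let $d=2$, $L\ge2\delta$, $H\ge1$, and let $p$ be a power of $4$. A \emph{row of edges} at $(x,y)$ consists of the nodes $(x+iL,y)$ with sign $+$ and $(x+iL+\delta,y)$ with sign $-$, for $0\le i<p$. Its box is $(x,x+pL]\times(y,y+H]$.

\begin{lemma}[Blurred edges]\label{edges}
Suppose $(S,q)$ includes $m_0$ rows of edges whose boxes are disjoint and lie in the image. Let $K\ge1$ be an integer with $4^K\le p$, and let $\kappa$ be the smallest power of $4$ with $\kappa^2\ge KL/\delta$. Let $k_0$ be the number of powers of $4$ between $4^{K+1}\kappa$ and $H/2$, inclusive. Then, for all $\Lambda$,
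\[
\cD\gtrsim m_0\,p\,k_0\,K^{3/2}\sqrt{L/\delta}.
\]
\end{lemma}
\begin{proof}See Appendix \ref{p.edges}.\end{proof}

In dimension $d$, let $1\le b<d$, $3\delta\le L\le N/16$ and $1\le H\le N/4$. The \emph{cluster} at $x$ consists of the $4^{d-b}$ cubes with lower corners in $x+\{0,L,2L,3L\}^{d-b}\times\{0\}^b$. Its box is $x+(0,4L]^{d-b}\times(0,H]^b$.

\begin{lemma}[Packing]\label{pack}
Let $2^{3d-2}\le s\le n/\delta^d$ and $L^{d-b}H^b\lesssim n/s$. Then there are $m_0\asymp s$ clusters with disjoint boxes in the image, such that the lower corners of all their cubes have mutual $\ell_\infty$-distance at least $3\delta$. Every image whose jumps are the corners of these cubes lies in $\cF(s,\delta)$.
\end{lemma}
\begin{proof}See Appendix \ref{p.pack}.\end{proof}

\subsection{Proof of Theorem \ref{exact}}

By Lemma \ref{basic}(b) it suffices to bound $\cD$.

\emph{Upper bounds.} We apply Theorem \ref{main} with all $a_{i,m}=a:=\lceil\delta/2\rceil$. It remains to bound $\sum_Jc_J$.

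In (i), take $S$ to be the whole grid. A strip has width at most $\delta$ and so meets exactly one grid line. Thus $k_J=M$, $\theta_J\asymp M^2$ and $c_J\lesssim M\ell(\min\{M,\delta\})^{3/2}$. There are $O(M\ell(\delta))$ strips, which gives the claim.

In (ii), put $\mu=\sqrt{N/a}$, so that $\sqrt{\theta_J}=\mu\sqrt{k_J}$. Since $\min\{y,\ell(y)^{3/2}\}\lesssim y^{1/4}$ for $y>0$, a strip with $k$ members and width $r$ has
\[
c_J\lesssim\min\{kr,\ \mu k^{3/4},\ \mu^{3/4}r^{1/4}k^{5/8}\}.
\]
In each coordinate there are at most $\min\{s,2N/r\}$ strips of width $r$, with at most $s$ members in total. Put $r_*:=(n/(s\delta))^{1/3}\asymp(\mu^2N/s)^{1/3}$. H\"older's inequality gives
\[
\sum_{J:\,r_J=r}c_J\lesssim s\min\Big\{r,\ \mu,\ \mu\Big(\frac N{rs}\Big)^{1/4},\ r_*\Big(\frac{r_*}r\Big)^{1/8}\Big\}.
\]
Now sum over dyadic $r$. The first three entries give $O(s\mu\,\ell(N/(s\mu)))$. The first and the last give $O(sr_*)$. These are the two cases of $A(s,\delta)$.

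\emph{Lower bound in (i).} Give the node $(i\delta,j\delta)$ the sign $(-1)^{i+j}$. This configuration contains $\lfloor M/2\rfloor^2$ disjoint cubes, so Lemma \ref{easy} gives the first two terms. It also gives the third if $\delta$ is bounded by a constant.

For large $\delta$, let $p\ge4$ be the largest power of $4$ with $2p\le M-1$. Each of the $M$ grid lines $x_2=j\delta$ carries a row of edges with $L=2\delta$ and $H=\delta$, starting at $x_1=\delta$ or $x_1=2\delta$. Choose $K=\lfloor\min\{\log_4p,\frac14\log_4\delta\}\rfloor\asymp\ell(\min\{M,\delta\})$. Then $4^{K+1}\kappa\le\sqrt\delta$, so $k_0\asymp\ell(\delta)$. Lemma \ref{edges} gives the third term.

\emph{Lower bound in (ii).} Note that $1\le r_*\le N$, and that $\delta r_*^2\ge N$ exactly when $s^2\le N\delta$. For a large constant $C_1$ put
\[
L=\min\{\lfloor N/16\rfloor,\lceil3\delta r_*^2\rceil\},\qquad
H=\min\{\lfloor N/4\rfloor,\lceil C_1\max\{N/s,r_*\}\rceil\}.
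\]
For small $c_0$ we have $L\ge3\delta$. Also $LH\lesssim n/s$. Let $(S,q)$ be formed by the cubes of Lemma \ref{pack} with $b=1$. Lemma \ref{easy} gives the first two terms.

Each cluster includes a row of edges with $p=4$ and the same box. We use Lemma \ref{edges} with $K=1$. Here $\kappa\asymp\sqrt{L/\delta}\lesssim\min\{r_*,\sqrt N\}$. Thus $H\ge32\kappa$ if $C_1$ is large and $c_0$ is small, and then $k_0\asymp\ell(H/\kappa)$. We obtain
\[
\cD\gtrsim s\sqrt{L/\delta}\ \ell\big(H\sqrt{\delta/L}\big).
\]
If $s^2\le N\delta$, then $L\asymp N$ and $H\gtrsim N/s$. Otherwise $L\asymp\delta r_*^2$ and the right side is at least of order $sr_*$. In both cases $\cD\gtrsim A(s,\delta)$. \qed

\section{Rates for tensor denoising}\label{s.ten}

For $n=N^d$ define
\[
A_d(s,\delta):=s\max_{1\le b<d}\ \max_{r\in[\delta]}\ \min\Bigg\{r^b,\ \sqrt{\frac{\min\{n/s,\ r^bN^{d-b}\}}{r\delta^{d-1}}}\Bigg\}.
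\]

\begin{theorem}[Worst-case risk for tensors]\label{tensor}
Let $d\ge2$. There is $c_0>0$ such that the following holds.
\begin{enumerate}
\item[(i)] If $N=(M+1)\delta$, $s=M^d$ and $\Lambda^2=\delta^d$, then $s\le\cR(\cG(s),\Lambda)\lesssim s\,\ell(n/s)\,\ell(s)^{3d-3}$.
\item[(ii)] If $\delta\le c_0N$ and $2^{3d-2}\le s\le n/\delta^d$, then for all $\Lambda>0$,
\[
B_d\lesssim\cR(\cF(s,\delta),\Lambda)\lesssim B_d\log^{3d-3}n,\qquad
B_d:=\frac{\Lambda^2s}{\delta^d}+\min\Big\{n,\frac n{\Lambda^2}\Big\}+A_d(s,\delta).
\]
\end{enumerate}
\end{theorem}

On a regular grid, the exponent $2-1/d$ of $s$ in \citet{ovg2} thus improves to $1$. For $\delta\asymp(n/s)^{1/d}$ and $s^{(3d-1)/(2d)}\le N$ we have $A_d\asymp s^{(3d-1)/(2d)}$, with the maximum at $b=1$. In this range the sharp exponent for evenly spread jumps is $3/2-1/(2d)$.

\begin{proof}
\emph{Upper bounds.} Use Lemma \ref{interp} with all $a_{i,m}=\lceil\delta/2\rceil$. By Lemma \ref{box}, \eqref{R1} costs at most $C\min\{n,(n/\Lambda^2)\ell(\min\{N,n/\Lambda^2\})^{3d-3}\}$.

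For (i), put $\beta_{m,i,r}=\sqrt{r\delta^{d-1}}$. For every dyadic $r\le\delta$ and each of the $dM$ grid hyperplanes, require $|z(Q)|\le\sqrt{r\delta^{d-1}}$ for all boxes $Q$ within distance $2r$ of the hyperplane. Changing one coordinate at a time shows that \eqref{R2} follows. By Lemma \ref{box}, each hyperplane and scale costs $O(M^{d-1}\ell(s)^{3d-3})$. Also $\mathcal E\lesssim s\,\ell(\delta)$. This proves the upper bound in (i).

For (ii), expanding the product $\psi^x$ gives $Z(x)-Z(t_m)=\sum_{\emptyset\ne I\subseteq[d]}\pm z(Q_I)$. The $i$th side of $Q_I$ is the interval between $t_{i,m}$ and $x_i$ if $i\in I$, and $(t_{i,m},N]$ otherwise. For each $I$ and dyadic $r\le\lceil\delta/2\rceil$, require $|z(Q_I)|\le\rho_{r,I}$ for all $m$ and all $x\in R_m$ with $\|x-t_m\|_\infty<2r$. Then \eqref{R2} holds with $\beta_{m,i,r}=\sum_I\rho_{r,I}$.

Let $b=|I|$ and $\rho=\rho_{r,I}$. If $\rho=0$, the cost is at most $s(4r)^b$. If $\rho>0$, apply Lemma \ref{box} either to each jump or once to the whole tensor. The cost is at most $C\rho^{-2}\min\{sr^bN^{d-b},n\}\log^{3d-3}n$. The contribution to $\mathcal E$ is $O(s\rho^2/(r\delta^{d-1}))$. With the best choice of $\rho$, cost and contribution together are $O(A_d\log^{3(d-1)/2}n)$. This includes $b=d$, where the square root in the definition of $A_d$ would be at most $1$, because $A_d\ge s$. Summing over $I$ and the $O(\log n)$ scales proves the upper bound in (ii).

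\emph{Lower bounds.} For (i) use Lemma \ref{easy}(a), whose proof does not need $N\ge5$. For (ii), take $b$ and $r$ attaining the maximum in $A_d$, and round $r$ down to a power of $4$. Put
\[
H=2r,\qquad L=\min\big\{\lfloor N/16\rfloor,\ \lceil3(n/(sr^b))^{1/(d-b)}\rceil\big\}\ge3\delta .
\]
Then $r^bL^{d-b}\asymp\min\{n/s,r^bN^{d-b}\}$. Let $(S,q)$ be formed by the cubes of Lemma \ref{pack}. Lemma \ref{easy} gives the first two terms of $B_d$, and $\cD\gtrsim s$. Moreover
\[
A_d/s\asymp\kappa_0:=\min\big\{(r/4)^b,\ (r^{b-1}L^{d-b}/\delta^{d-1})^{1/2}\big\}.
\]
So we may assume $\kappa_0\ge1$. Let $\kappa$ be the largest power of $4$ with $\kappa\le\kappa_0$.

For the cluster at $x$, let $F$ be given by Lemma \ref{riesz} with
\[
X=x+\{0,L,2L,3L\}^{d-b}\times[r:2r-1]^b
\]
and one shape of volume $|X|/\kappa$. Put $G=\sum_Q\sum_y(1_{Q+y}-1_Q)$, where $Q$ runs over the cubes of the cluster and $y$ over $\{0\}^{d-b}\times[r:2r-1]^b$. The lower corners of the translates $Q+y$ run through $X$ exactly once. So $\Delta(F+G)$ is the sum of $\Psi$ on $X$, of $(2^d-1)|X|$ signed unit vectors, and of $-r^bq$ on the corners of the cluster. Hence
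\[
T(F+G)\le|X|+(2^d-1)|X|-2^d|X|=0 .
\]
Since $\|1_{Q+y}-1_Q\|^2\lesssim r\delta^{d-1}$ and $\kappa\le\kappa_0$,
\[
\|G\|^2\lesssim r^{2b+1}\delta^{d-1}\le L^{d-b}r^{3b}/\kappa^2 .
\]
Lemma \ref{riesz} gives $\E\|F\|^2\lesssim L^{d-b}r^{3b}/\kappa^2$ and $\E\ip\xi F\asymp(L^{d-b}r^{3b}/\kappa)^{1/2}$. The images $F$ of different clusters have disjoint supports, and so do the deterministic images $G$. Applying \eqref{test} to the sum of $F+G$ over all clusters gives $\cD\gtrsim s\kappa\asymp A_d$.
\end{proof}

\section{Conclusion}\label{s.con}

For images, we have found the exact order of the worst-case risk of denoising with the Vitali variation. The estimator is parametric up to logarithms when the jumps lie on a regular grid. It loses a power of $s$ when they are merely well separated, whatever the tuning. The lower bounds concern this estimator, and are worst case over the heights of the jumps.

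For $d\ge3$ we have not determined the logarithmic factors. The recent solution of the small ball problem for the Brownian sheet by \citet{bnu} should be relevant there. We have also not treated higher-order differences.

\appendix

\section{Proofs of Section \ref{s.or}}

\subsection{Proof of Lemma \ref{basic}}\label{p.basic}

(a) We have $\TV(\hat f)\ge\ip w{\Delta\hat f}$ and $\TV(g)\le\ip w{\Delta g}+2\|(\Delta g)_{-S}\|_1$. The optimality condition for $\hat f$ therefore gives
\[
\ip{\tilde Y-\hat f}{g-\hat f}\le n\lambda(\TV(g)-\TV(\hat f))\le n\lambda\ip{\Delta^Tw}{g-\hat f}+2n\lambda\|(\Delta g)_{-S}\|_1 .
\]
Insert $\tilde Y=\tilde f^0+\tilde\epsilon$ and put $e=\tilde\epsilon-n\lambda\Delta^Tw$. Then
\[
\|\hat f-\tilde f^0\|^2+\|\hat f-g\|^2\le\|g-\tilde f^0\|^2+4n\lambda\|(\Delta g)_{-S}\|_1+2\ip e{\hat f-g}.
\]
The last term is at most $\|e\|^2+\|\hat f-g\|^2$.

(b) Part (a) with $g=\tilde f^0$ gives the upper bound. Now let $w$ minimize $\|e\|$ over $\cW(S,q)$. Then $w$ maximizes $\ip{\cdot}{\Delta e}$ over this set, so $w\,\Delta e=|\Delta e|$ outside $S$. If $q\,\Delta f^0\ge|\Delta e|$ on $S$, then $w$ is a subgradient of $\|\cdot\|_1$ at $\Delta(\tilde f^0+e)$. Since $\tilde Y-(\tilde f^0+e)=n\lambda\Delta^Tw$, it follows that $\hat f=\tilde f^0+e$. The matrix $e$ does not depend on the heights of the jumps. Let them tend to infinity and apply Fatou's lemma. \qed

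\subsection{Proof of Lemma \ref{noise}}\label{p.noise}

We use two published facts about the standard Gaussian measure $\gamma$.
\begin{itemize}
\item The measure of a finite intersection of symmetric slabs is at least the product of their measures \citep{sidak}.
\item For a closed set $\mathcal C$, $\int\mathrm{dist}(x,\mathcal C)^2\,d\gamma(x)\le2\log(1/\gamma(\mathcal C))$. This is the transport inequality $W_2^2(\nu,\gamma)\le2\,\mathrm{KL}(\nu\,\|\,\gamma)$ of \citet{tal96}, applied to $\nu=\gamma(\cdot\mid\mathcal C)$.
\end{itemize}
Let $\mathcal C\subseteq\cH$ be the convex set defined by the inequalities, and let $z$ be the projection of $\xi$ onto it. Put $y_Q=\exp(-\tau_Q^2/(2|Q|))$. Let $\mathcal V$ be the subspace of $\cH$ on which $z(Q)=0$ whenever $\tau_Q^2\le|Q|$. Its codimension is at most $\sqrt e$ times the sum of $y_Q$ over these $Q$.

For any other $Q$ we have $y_Q\le e^{-1/2}$. Under the standard Gaussian measure on $\mathcal V$, the sum over $Q$ has variance at most $|Q|$. So the corresponding slab has measure at least $1-y_Q\ge e^{-2y_Q}$. By the two facts, the mean squared distance within $\mathcal V$ to $\mathcal C\cap\mathcal V$ is at most four times the sum of these $y_Q$. Pythagoras' theorem gives $\E\|\xi-z\|^2\le4c$. The tail bound is Gaussian concentration for the $1$-Lipschitz function $\mathrm{dist}(\cdot,\mathcal C)$. \qed

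\subsection{Proof of Lemma \ref{box}}\label{p.box}

For the first bound, require that $z$ sums to zero on every block.

For the second, add empty blocks so that there are exactly $P=\prod_ip_i$. Consider the dyadic boxes of blocks contained in this array. Such a box has a shape $(2^{j_1},\dots,2^{j_d})$ with $2^{j_i}\le p_i$, and a level $l=\sum_ij_i$. It contains at most $\alpha2^l$ pixels, and there are at most $P2^{-l}$ boxes of its shape. Every $Q$ is a signed sum of $2^d$ boxes anchored at the first corner of the array. By binary expansion, each anchored box is a disjoint union of dyadic boxes, at most one of each shape.

At level $l$ we have $0\le j_i\le l$ and $0\le\log_2p_i-j_i\le\log_2P-l$. Moreover $d-1$ of the $j_i$ determine the shape. So the number of shapes of level $l$ satisfies
\[
\nu_l\le\big(1+\min\{\log_2p_*,\ l,\ \log_2P-l\}\big)^{d-1}.
\]
Put $v=\rho^2/(\alpha C_1K^{2d-2})$, with $C_1\ge1$ to be chosen. Comparing $l$ with $\log_2(\rho^2/\alpha)$ gives
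\[
\nu_l\le C\big(K\ell(C_1)\big)^{d-1}\big(1+|l-\log_2v|\big)^{d-1}.
\]
Give the dyadic boxes of level $l$ the threshold $\tau_l=2\{\alpha2^l\log_+(v/2^l)\}^{1/2}$. Then
\[
|z(Q)|\le2^d\sum_l\nu_l\tau_l\le C\big(K\ell(C_1)\big)^{d-1}\sqrt{\alpha v}=C\ell(C_1)^{d-1}C_1^{-1/2}\rho .
\]
This is at most $\rho$ for a large constant $C_1$. The cost is at most
\[
\sum_l\nu_lP2^{-l}\min\{1,4^l/v^2\}\lesssim K^{d-1}P/v\lesssim K^{3d-3}A/\rho^2 .\tag*{\qed}
\]

\section{Proofs of Section \ref{s.ad}}

\subsection{Proof of Lemma \ref{interp}}\label{p.interp}

By Lemma \ref{noise} and the triangle inequality, it suffices to prove a deterministic statement. If $z\in\cH$ satisfies \eqref{R1} and \eqref{R2}, then for every $q$ there is $w\in\cW(S,q)$ with $\|z-\Lambda\Delta^Tw\|^2\lesssim\mathcal E$.

Fix $m$ and drop it from the notation. For $y\in\mathbb Z$ put
\[
\omega_i(y)=\sum_r\beta_{i,r}\min\Big\{1,\frac{|y|}r\Big\},\quad
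V_i(y)=\Big(1-\frac{|y|}{a_i}\Big)_+,\quad
U_i(y)=\Big(1-\frac{|y|}{a_i}-\frac{(2d+1)\omega_i(y)}\Lambda\Big)_+ .
\]
Define
\[
\chi_m(t_m+y)=\frac1d\sum_{i=1}^dU_i(y_i)\prod_{j\ne i}V_j(y_j),\qquad
\Lambda w=Z+\sum_m\big(q_{t_m}\Lambda-Z(t_m)\big)\chi_m .
\]
The function $\chi_m$ takes values in $[0,1]$, equals $1$ at $t_m$ and vanishes outside $R_m$. So $w=q$ on $S$, and $|w|\le1$ outside the cells.

Let $x=t_m+y\in R_m$ and $\omega=\sum_i\omega_i(y_i)$. By symmetry assume $q_{t_m}=1$. Then $\Lambda w(x)\ge Z(x)\ge-\Lambda$. Next,
\[
1-\chi_m(x)\ge\frac1d\sum_i(1-U_i(y_i))\ge\frac1d\min\Big\{1,\frac{(2d+1)\omega}\Lambda\Big\},\qquad
\Lambda-Z(t_m)\ge\frac{2d\Lambda}{2d+1}.
\]
By \eqref{R1} and \eqref{R2},
\[
(\Lambda-Z(t_m))(1-\chi_m(x))\ge\min\Big\{\frac{2\Lambda}{2d+1},2\omega\Big\}\ge Z(x)-Z(t_m).
\]
This says that $w(x)\le1$. Hence $w\in\cW(S,q)$.

For $U$ on $\mathbb Z$ write $e(U)=\sum_y(U(y)-U(y-1))^2$. Then $e(V_i)=2/a_i$, and
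\[
e(\omega_i)=2\sum_{r,r'}\frac{\beta_{i,r}}{\sqrt r}\frac{\beta_{i,r'}}{\sqrt{r'}}\sqrt{\frac{\min\{r,r'\}}{\max\{r,r'\}}}\lesssim\sum_r\frac{\beta_{i,r}^2}r,
\]
because $r$ and $r'$ are dyadic. Taking positive parts does not increase increments, so $e(U_i)\lesssim1/a_i+\Lambda^{-2}\sum_r\beta_{i,r}^2/r$.

For a product function supported in $\cN$, the squared norm of its image under $\Delta^T$ is the product of the values of $e$ on its factors. Thus $\Lambda^2\|\Delta^T\chi_m\|^2$ is at most $C$ times the $m$th term of $\mathcal E$. Each entry of $\Delta^T\chi_m$ involves at most $2^d$ nodes and the cells are disjoint. So each pixel lies in the support of at most $2^d$ of the $\Delta^T\chi_m$. By \eqref{Z},
\[
\|z-\Lambda\Delta^Tw\|^2\le2^d\sum_m(2\Lambda)^2\|\Delta^T\chi_m\|^2\lesssim\mathcal E .\tag*{\qed}
\]

\subsection{Proof of Lemma \ref{strip}}\label{p.strip}

Take $i=2$ and drop the subscript $J$. The arms meet at most $5r$ lines of pixels $[n_1]\times\{y\}$. If $c_J=kr$, choose $\rho=0$ and require $z((t_{1,m},n_1]\times\{y\})=0$ for these $y$ and all $m\in J$. This costs at most $5kr$.

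Otherwise choose $\rho^2=n_1rK_J^{3/2}/\sqrt\theta$, so that $\rho^2\theta/(rn_1)=c_J$. Cut $[n_1]$, starting from its right end, into at most $k$ intervals of length at most $L=\lceil n_1/k\rceil\le2n_1/k$. Each $(t_{1,m},n_1]$ is a union of some of these intervals and one remainder of length less than $L$. Apply Lemma \ref{box} with threshold $\rho/2$ and $\alpha=L$, once to the $k\times5r$ array and once to each remainder, viewed as a $1\times5r$ array. For the remainders $p_*=1$. The total cost is at most
\[
C\frac{n_1r}{\rho^2}\,\ell\Big(\min\Big\{k,\frac{\rho^2k}{n_1}\Big\}\Big)^3 .
\]
Since $\rho^2k/n_1=K_J^{3/2}kr/\sqrt\theta$, the value of $\ell$ is at most $K_J+\frac32\log K_J\le3K_J$. So the cost is $O(\sqrt\theta K_J^{3/2})$. \qed

\section{Proofs of Section \ref{s.ex}}

\subsection{Proof of Lemma \ref{riesz}}\label{p.riesz}

For each given shape, partition $X$ into consecutive boxes $I=\prod_iI_i$ of that shape. There are $K|X|/V$ boxes in all. For any product $I$ of $4$-adic intervals of the $X_i$ of length at least $4$, let $\varphi_I$ be the product of the functions with values $+1,-1,-1,+1$ on the quarters of $I_i$ and $0$ elsewhere. Put $F_I=\sum_x\varphi_I(x)\psi^x$.

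In one dimension, the partial sums of such a function on $4u$ points form a positive and then a negative tent. Each tent has height $u$ and area $u^2$. Therefore $|F_I|\le|I|$, and $F_I$ vanishes outside the box $\bigcup_{x\in I}\prod_i(x_i,x_i+L_i]$ of $\alpha|I|$ pixels. Let $\eta_I$ be the normalized tensor Haar function of this box, positive on the first half of each side. Then
\[
\|F_I\|^2\le\alpha|I|^3,\qquad\ip{F_I}{\eta_I}=8^{-d}\alpha^{1/2}|I|^{3/2}.
\]
The $\eta_I$ are orthonormal and lie in $\cH$. So $\zeta_I=\operatorname{sign}\ip\xi{\eta_I}$ are independent symmetric signs. Define
\[
\Psi=\prod_{\text{shapes}}\Big(1+\sum_{I\text{ of this shape}}\zeta_I\varphi_I\Big)\ge0 .
\]
Expanding, $\Psi-1$ is a sum over nonempty families $\mathcal I$ of boxes with different shapes and a common point. If $d=2$, different shapes have different side lengths in both coordinates. The factor on a longer side is then constant on the shortest side. So $\prod_{I\in\mathcal I}\varphi_I=\pm\varphi_{\cap\mathcal I}$, which is trivial if $K=1$. It follows that $\sum_X\Psi=|X|$ and
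\[
F=\sum_{\mathcal I}\pm\Big(\prod_{I\in\mathcal I}\zeta_I\Big)F_{\cap\mathcal I},
\]
with deterministic signs, equal to $+$ when $|\mathcal I|=1$. This also gives the support of $F$.

We have $\E[\xi\zeta_I]=\sqrt{2/\pi}\,\eta_I$, while $\E[\xi\prod_{I\in\mathcal I}\zeta_I]=0$ if $|\mathcal I|\ge2$. This gives the formula for $\E\ip\xi F$.

Different products of the $\zeta_I$ are orthogonal, so $\E\|F\|^2\le\alpha\sum_{\mathcal I}|\cap\mathcal I|^3$. Suppose the shortest and longest first sides in $\mathcal I$ are $4^j$ and $4^{j+k}$. Then $|\cap\mathcal I|=V4^{-k}$. There are at most $|X|4^k/V$ choices for the intersection and at most $2^k$ for the set of shapes, and these determine $\mathcal I$. There are at most $K$ values of $j$. Hence $\E\|F\|^2\le K\alpha|X|V^2\sum_{k\ge0}8^{-k}$. \qed

\subsection{Proof of Lemma \ref{easy}}\label{p.easy}

(a) The map $\Delta^T$ is a bijection onto $\cH$. So $\Lambda\Delta^T\cW(S,q)$ lies in an affine subspace of $\cH$ of codimension $|S|$.

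(b) In \eqref{test}, let $-F$ be the sum of the indicators of the cubes. Then $T(F)=-2^dm_0$ and $\|F\|^2=m_0\delta^d$.

(c) Let $4^P<N\le4^{P+1}$ and $X=[4^P]^d$, so that $|X|\asymp n$. For $d\le l\le dP$ we use $K_l$ shapes of volume $4^l$. Here $K_l=\min\{l-1,2P-l+1\}$ if $d=2$, and $K_l=1$ otherwise. The image $F$ of Lemma \ref{riesz} has $T(F)\le\|\Psi-1\|_1\le2|X|$. So \eqref{test} gives
\[
\cD\gtrsim K_ln/4^l\qquad\text{whenever }\gamma_dK_l2^l\ge4\Lambda .
\]
If no $l$ satisfies this condition, then $\Lambda^2\gtrsim n$ and (a) suffices. Otherwise take the smallest such $l$. If $l=d$, then $\cD\gtrsim n$. If $l>d$, then $K_l2^l\asymp\Lambda$, because $K_l\le2K_{l-1}$. Hence $\cD\gtrsim K_l^3n/\Lambda^2$. For $d=2$ we also have $\ell(\Lambda^2)\lesssim l-1$ and $\ell(n/\Lambda^2)\lesssim2P-l+1$, so that $\cD\gtrsim\Phi(\Lambda)$. \qed

\subsection{Proof of Lemma \ref{edges}}\label{p.edges}

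Fix a row at $(x,y)$ and one of the $k_0$ powers of $4$, say $h$. Put $x_i=x+iL$ and $V=h/\kappa$. Let $F_h$ be given by Lemma \ref{riesz} with
\[
X=\{x_0,\dots,x_{p-1}\}\times[y+h:y+2h-1]
\]
and the shapes $(4^j,V/4^j)$, $j\in[K]$. Then
\[
\E\ip\xi{F_h}=\gamma_2Kph^{3/2}\sqrt{L/\kappa},\qquad
\E\|F_h\|^2\le2KLph^3/\kappa^2\le2p\delta h^3 .
\]
The edges are blurred by the deterministic image
\[
G_h=-\sum_{i=0}^{p-1}\ \sum_{y'=y+h}^{y+2h-1}1_{(x_i,x_i+\delta]\times(y,y']} .
\]
The function $\Delta(F_h+G_h)$ equals $\Psi$ on $X$, $-1$ on $X+(\delta,0)$, and $-hq$ on the $2p$ nodes of the row. It vanishes elsewhere. Therefore
\[
T(F_h+G_h)\le ph+ph-2ph=0 .
\]
For $h\le h'$ we have $0\le\ip{G_h}{G_{h'}}\le2p\delta h^2h'$. Hence $\|\sum_hh^{-3/2}G_h\|^2\lesssim k_0p\delta$. The $F_h$ have disjoint supports, and all these images vanish outside the box of the row.

Let $F$ be the sum of $h^{-3/2}(F_h+G_h)$ over all rows and all $h$. Then
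\[
T(F)\le0,\qquad\E\ip\xi F=\gamma_2m_0k_0Kp\sqrt{L/\kappa},\qquad\E\|F\|^2\lesssim m_0k_0p\delta .
\]
By \eqref{test}, $\cD\gtrsim m_0k_0pK^2L/(\kappa\delta)$. It remains to insert $\kappa\asymp\sqrt{KL/\delta}$. \qed

\subsection{Proof of Lemma \ref{pack}}\label{p.pack}

Choose the positions of the clusters one at a time among the nodes with all coordinates between $N/4$ and $N/2$. There are at least $n/C$ such nodes. The two conditions on boxes and lower corners make each chosen cluster exclude $O(L^{d-b}H^b+\delta^d)=O(n/s)$ positions. Stop when no position is left, or when $\lfloor s/2^{3d-2}\rfloor$ clusters have been chosen. This gives $m_0\asymp s$ clusters.

Each cluster has at most $2^{3d-2}$ corners, so there are at most $s$ corners in total. They have mutual distance at least $\delta$. All corners and boxes have coordinates between $N/4$ and $3N/4$, and $\delta\le N/48$. \qed

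\end{document}
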